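\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal A}

\title{A one-page proof that random bipartite graphs\\
satisfy the union-closed sets conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn and Schaudt proved that, for every fixed edge probability and every
$\delta>0$, almost every random bipartite graph has in each class a vertex
lying in at most a $(\frac12+\delta)$-fraction of the maximal stable sets.
Balister and Bollob\'as removed the $\delta$. We give a one-page proof of
the theorem, with $\delta=0$ and for all class sizes. It uses one union
bound, one application of Markov's inequality, and the standard bound on
the central binomial coefficient. The idea is to average over a suitable
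logarithmic number of vertices instead of a whole class.
\end{abstract}

\section{Introduction}

Frankl's conjecture says that in every finite union-closed family with a
non-empty member, some element lies in at least half of the members. Call
a vertex of a graph \emph{rare} if it lies in at most half of the maximal
stable sets. Bruhn, Charbit, Schaudt and Telle~\cite{BCST} showed that the
conjecture is equivalent to the following statement: every bipartite graph
with an edge has a rare vertex in each class.

Fix $p\in(0,1)$ and put $q=1-p$. For $m,n\ge1$, let $G$ be the random
bipartite graph with classes $L$ and $R$, where $|L|=m$ and $|R|=n$, in
which each of the $mn$ possible edges is present independently with
probability~$p$.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is an $N$ such that, whenever $m+n\ge N$,
with probability at least $1-\varepsilon$ each of $L$ and $R$ contains a
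rare vertex.
\end{theorem}

\paragraph{Previous results.}
The main theorem of Bruhn and Schaudt~\cite[Theorem~2]{BS} is
Theorem~\ref{main} with $\frac12$ weakened to $\frac12+\delta$ in the
definition of ``rare'', for any fixed $\delta>0$. They bound the average of
$|A\cap L|$ over the maximal stable sets $A$. Besides the case of bounded
$n$, their proof treats six ranges of $(m,n)$. It uses induced matchings,
a second-moment computation, Hoeffding's inequality and entropy estimates.

Balister and Bollob\'as~\cite{BB} strengthened this result, in a paper of
about ten pages, by showing that a random union-closed family satisfies
the conjecture itself with high probability. The removal of $\delta$ is
therefore due to them. I know of no later proof. I have had access only to
the abstract and opening of~\cite{BB}, so individual estimates below may
have counterparts there.

\paragraph{What is new.}
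The contribution is the proof, not the statement. A subset of $L$ typically
stops having common non-neighbours in $R$ when its size passes
$t\approx\log_{1/q}n$. An average over all of $L$ depends on how $t$
compares with $m$, and this is what creates the many ranges in~\cite{BS}.
We average over only $2t$ vertices of $L$ (or all of $L$ if $m<2t$), which
puts the threshold $t$ at or above the middle layer. Then the same two
first-moment estimates work for every $m$. We never need the order of
magnitude of the number of maximal stable sets, nor any concentration
inequality or result about union-closed families.

Averaging, and the short argument for bounded $n$, are taken
from~\cite{BS}. Traces on a set of logarithmic size also appear, in a
different way, in an argument of Knill (see~\cite{survey}).
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main}.
Section~\ref{sec:avg} is a supplement showing that the method also gives
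the averaging theorem of~\cite{BS}, again with $\delta=0$.

\section{The proof}\label{sec:proof}

Let $\A$ be the set of maximal stable sets of $G$. Each $A\in\A$ is
determined by its intersection with either class, since its part in the
other class consists of all vertices with no neighbour in that
intersection. For $S\subseteq L$, call $A\cap S$ the \emph{trace} of $A$,
and put
\[
D(S)=\sum_{A\in\A}\Bigl(|A\cap S|-\frac{|S|}2\Bigr)
    =\sum_{v\in S}\Bigl(|\{A\in\A:v\in A\}|-\frac{|\A|}2\Bigr).
\]
If $S\neq\emptyset$ and $D(S)\le0$, then $S$ contains a rare vertex.

\begin{proposition}\label{window}
Let $t=\lceil\log_{1/q}n\rceil$, and fix $S\subseteq L$ of size
$s=\min(m,2t)$. Then $D(S)\le0$ with probability $1-o(1)$ as $n\to\infty$,
uniformly in $m$.
\end{proposition}

\begin{proof}
Put $h=\lceil t^{1/5}\rceil$ and
$M=\binom{s}{\lfloor s/2\rfloor}\le 2^s/\sqrt s$, and note that
$q<nq^t\le1$. We first show that the following hold with probability
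$1-o(1)$:
\begin{itemize}
\item[(a)] every $T\subseteq S$ with $|T|\le t-h$ is a trace;
\item[(b)] $W(S):=\sum_{A\in\A}\binom{|A\cap S|}{t}\le hM$.
\end{itemize}

For (a), take such a $T$ and a vertex $v\in S\setminus T$. Call $y\in R$ a
\emph{witness} for $(T,v)$ if $y$ is adjacent to $v$ and to no vertex of
$T$. Each $y$ is a witness independently with probability
$pq^{|T|}\ge pq^{1-h}/n$. So the probability that some pair $(T,v)$ has no
witness is at most $2t\,4^t\exp(-pq^{1-h})$. This is $o(1)$, because
$q^{-h}$ grows faster than any power of $t$. Now $T$, together with one
witness for each $v\in S\setminus T$, is a stable set, and any maximal
stable set containing it has trace $T$.

For (b), fix $T\subseteq S$ of size $t$. Each $A\in\A$ containing $T$ is
determined by $A\cap R$, a set with no edge to $T$. So the expected number
of such $A$ is at most
\[
\sum_{Y\subseteq R}q^{t|Y|}=(1+q^t)^n\le e.
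\]
Summing over $T$ gives $\mathbb E\,W(S)\le eM$. By Markov's inequality, (b)
fails with probability at most $e/h=o(1)$.

It remains to deduce $D(S)\le0$ from (a) and (b), for large $n$. If
$s/2\le t-h$, then $S=L$, so no trace is repeated. By (a), every set of
size at most $s/2$ is a trace. Hence
$D(S)\le\sum_{T\subseteq S}(|T|-s/2)=0$.

Otherwise $t-h<s/2\le t$. Note that at most $hM$ subsets of $S$ have size
in $(t-h,t]$. We group the terms $j-s/2$ of $D(S)$ according to
$j=|A\cap S|$.
\begin{itemize}
\item Terms with $j<s/2$ are at most $-\frac12$. At least $2^{s-1}$ subsets
of $S$ have size at most $t$, so by (a) there are at least $2^{s-1}-hM$
such terms.
\item Terms with $s/2\le j<t$ are at most $h$. They occur only if $s<2t$.
In that case $S=L$ and no trace is repeated, so there are at most $hM$ of
them.
\item Terms with $j\ge t$ satisfy $j-s/2\le h(j-t+1)\le h\binom jt$. By
(b), their sum is at most $hW(S)\le h^2M$.
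\end{itemize}
Therefore
\[
D(S)\le-\tfrac12\bigl(2^{s-1}-hM\bigr)+2h^2M
\le2^s\Bigl(\frac{3h^2}{\sqrt s}-\frac14\Bigr).
\]
This is negative for large $n$, since $h^2=O(t^{2/5})$ and $s>2(t-h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By symmetry, it suffices to find a rare vertex in $L$ with probability at
least $1-\varepsilon/2$. Proposition~\ref{window} does this for every $m$
once $n\ge n_0$, where $n_0=n_0(p,\varepsilon)$. If $n<n_0$, then some
$v\in L$ is adjacent to all of $R$, except with probability
$(1-p^n)^m\le(1-p^{n_0})^{N-n_0}$. This is at most $\varepsilon/2$ for
large $N$. The only maximal stable set containing such a $v$ is $L$, and
there is another maximal stable set containing $R$. So $v$ is rare.
\end{proof}

\section{Supplement: the average over a whole class}\label{sec:avg}

Bruhn and Schaudt derive their main theorem from a
bound~\cite[Theorem~4]{BS} on the average of $|A\cap L|$ over $A\in\A$.
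They show that it is at most $(\frac12+\delta)m$ with probability $1-o(1)$
as $m+n\to\infty$, provided that
\begin{equation}\label{cond}
n>\max\bigl\{20,(\lceil3\log_{1/q}2\rceil+2)^2\bigr\}.
\end{equation}
We did not need this bound, but it follows by letting $S$ vary.

\begin{theorem}\label{avg}
As $m+n\to\infty$ subject to $(1-p/2)^n<\frac12$, with probability $1-o(1)$
the average of $|A\cap L|$ over $A\in\A$ is at most $m/2$.
\end{theorem}

Condition~\eqref{cond} implies the hypothesis. Indeed, if $p\ge\frac12$,
then $(1-p/2)^n\le(3/4)^{20}<\frac12$. If $p<\frac12$, then
$(1-p/2)^3\le q$, so $(1-p/2)^n\le q^{n/3}<\frac12$.

\begin{proof}
We must show that $D(L)\le0$. As before, it suffices to treat $n\to\infty$
uniformly in $m$, and $m\to\infty$ for each fixed $n$.

Let $n\to\infty$. If $m\le2t$, Proposition~\ref{window} applies with $S=L$.
Otherwise let $S$ range over all subsets of $L$ of size $s=2t$. The
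expected proportion of sets $S$ violating (a) is $o(1)$, and the expected
average of $W(S)$ is at most $eM$. By Markov's inequality, with probability
$1-o(1)$ at least half of the sets $S$ satisfy (a) and the average of
$W(S)$ is at most $hM$.

Since $s=2t$, the second of the three groups of terms above is empty. Thus
$D(S)\le hW(S)$ for every $S$, and $D(S)\le hW(S)-\frac12(2^{s-1}-hM)$ if
$S$ satisfies (a). Averaging over $S$ gives, for large $n$,
\[
\frac sm\,D(L)\le h^2M-\tfrac14\bigl(2^{s-1}-hM\bigr)
\le2^s\Bigl(\frac{2h^2}{\sqrt s}-\frac18\Bigr)<0.
\]

Now fix $n$ and let $m\to\infty$. For $Y\subseteq R$, let $X_Y$ be the set
of vertices of $L$ with no neighbour in $Y$. By the law of large numbers,
with probability $1-o(1)$ we have $|X_Y|=(q^{|Y|}+o(1))m$ for all $Y$. In
particular $X_{Y\cup\{y\}}\ne X_Y$ for every $y\in R\setminus Y$, so every
such $y$ has a neighbour in $X_Y$. Hence $\A$ consists of exactly the $2^n$
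sets $X_Y\cup Y$, and the average of $|A\cap L|$ is
\[
2^{-n}\sum_{Y\subseteq R}\bigl(q^{|Y|}+o(1)\bigr)m
=\bigl((1-p/2)^n+o(1)\bigr)m<\frac m2.\qedhere
\]
\end{proof}

\end{document}
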